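\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Frobenius-Schur indicators in doubles of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Frobenius-Schur indicators of the Drinfeld double of $G\wr S_N$ to be integers. We use it to show that integrality does not pass from $G$ to $G\wr S_N$, for any $N\ge2$. For symmetric groups, we prove Courter's nonnegativity conjecture in every degree for all permutations whose repeated cycle lengths exceed an absolute constant.
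\end{abstract}

\maketitle

\section{Introduction}

The higher Frobenius-Schur indicators of a finite group are the Fourier coefficients of the function that counts $m$-th roots, and they are integers. Linchenko and Montgomery \cite{LM} extended the definition to semisimple Hopf algebras, and Kashina, Sommerh\"auser and Zhu \cite{KSZ} developed the theory in that setting. There the indicators are algebraic integers that need not be rational.

Iovanov, Mason and Montgomery \cite{IMM} call a finite group $G$ an \emph{FSZ group} if all indicators of its Drinfeld double $D(G)$ are integers. They found the first non-FSZ groups and proved that symmetric groups and direct products of FSZ groups are FSZ. Etingof \cite{E} proved that $G\wr S_N$ is FSZ whenever $G$ is abelian. Keilberg \cite{K} studied regular wreath products and used them to produce FSZ groups with a non-FSZ centralizer.

These results leave the question whether $G\wr S_N$ is FSZ for every FSZ group $G$. To our knowledge it has not been decided, and we answer it in the negative. We also consider signs. Scharf \cite{Sf} proved that the indicators of $S_n$ are nonnegative. Courter \cite{C} conjectured the same for $D(S_n)$ and checked it for $n\le10$, and Schauenburg \cite{S} extended the check to $n\le18$. On this conjecture our result is partial.

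Section~\ref{sec:pre} collects the formulae for indicators and the facts on wreath products that we need.

In Section~\ref{sec:wr}, we characterize the groups $G$ and integers $N$ for which $G\wr S_N$ is FSZ (Theorem~\ref{thm:criterion}). The criterion involves Schur functions evaluated at character sums of $G$. For indicators of prime degree it reduces to at most two conditions.

Section~\ref{sec:ex} contains the counterexample. From a planar difference set we construct an FSZ $13$-group $G$ such that $G\wr S_N$ is not FSZ for any $N\ge2$, and neither is the $13$-group $G\wr\Z_{13}$ (Theorem~\ref{thm:example}).

In Section~\ref{sec:pos}, we prove Courter's conjecture for the modules attached to permutations with no repeated cycle length below a constant $K$ (Theorem~\ref{thm:pos}). The constant depends neither on $n$ nor on the degree of the indicator, and long cycles may be repeated any number of times. We do not settle the case of repeated short cycles.

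\section{Preliminaries}\label{sec:pre}

We work over $\mathbb C$ and write $\Z_d=\Z/d\Z$. The centralizer of $z$ in a finite group $G$ is $C(z)$. For $s$ prime to $|G|$, let $\sigma_s$ be the automorphism of the $|G|$-th cyclotomic field that raises $|G|$-th roots of unity to the $s$-th power.

\subsection{Indicators of doubles}

The simple $D(G)$-modules correspond to pairs $(g,\chi)$, where $g\in G$ is taken up to conjugacy and $\chi\in\Irr C(g)$. Put
\[
c_m(g,z)=\#\{(x,y)\in G^2\mid x^m=y^m=z,\ yx^{-1}=g\}.
\]
The $m$-th indicator is the algebraic integer
\begin{equation}\label{eq:ind}
\nu_m(g,\chi)=\frac1{|C(g)|}\sum_{z\in C(g)}c_m(g,z)\chi(z);
\end{equation}
see \cite{KSZ,IMM}. We say that $G$ is FSZ$_m$ if all these numbers are integers. For $\psi\in\Irr C(z)$, put
\[
u_m(\psi,z)=\frac1{|C(z)|}\sum_{x^m=z}\psi(x).
\]
Schauenburg \cite[Section 3]{S} showed that
\begin{equation}\label{eq:sch}
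c_m(g,z)=|C(z)|\sum_{\psi\in\Irr C(z)}\frac{|u_m(\psi,z)|^2}{\psi(1)}\,\psi(g)
\qquad(g\in C(z)).
\end{equation}
The substitution $x\mapsto x^s$ gives $u_m(\psi,z^s)=\sigma_s u_m(\psi,z)$. In particular, $u_m(\psi,1)$ is rational. The following form of the FSZ condition comes from \cite{IMM,S}.

\begin{lemma}\label{lem:fsz}
$G$ is FSZ$_m$ if and only if $|u_m(\psi,z)|^2\in\Q$ for all $z$ and $\psi$.
\end{lemma}
\begin{proof}
By \eqref{eq:ind}, all $m$-th indicators are fixed by $\sigma_s$ if and only if $c_m(g,z^s)=c_m(g,z)$ for all commuting $g,z$. By \eqref{eq:sch}, this holds if and only if $\sigma_s$ fixes every $|u_m(\psi,z)|^2$.
\end{proof}

\subsection{Wreath products}

Each cycle of an element $x\in H\wr S_k$ has a length $a$ and a cycle product $c$, which is defined up to conjugacy in $H$. Take indeterminates $p_a(c)$ depending only on the class of $c$, and put
\[
p_a(\psi)=\frac1{|H|}\sum_{c\in H}\psi(c)p_a(c)\qquad(\psi\in\Irr H).
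\]
Let $s_\lambda(\psi)$ be the Schur function with power sums $p_a(\psi)$. The irreducible characters $X$ of $H\wr S_k$ correspond to the families $(\lambda_\psi)$ of partitions of total size $k$, through the identity
\begin{equation}\label{eq:mac}
\frac1{|H\wr S_k|}\sum_xX(x)\prod_{\text{cycles of }x}p_a(c)
=\prod_{\psi\in\Irr H}s_{\lambda_\psi}(\psi);
\end{equation}
see \cite[Chapter I, Appendix B]{M}.

For $z\in G$ and $d\ge1$, let $H_{d,z}$ be the group of order $d|C(z)|$ obtained from $C(z)$ by adjoining a central element $\hat z$ with $\hat z^d=z$. Its irreducible characters are
\[
\psi_\theta(c\hat z^e)=\psi(c)\theta^e,
\qquad \psi\in\Irr C(z),\quad \theta^d=\psi(z)/\psi(1).
\]
Suppose that $w\in G\wr S_N$ has $k(d,z)$ cycles of length $d$ with product conjugate to $z$. Its centralizer is
\begin{equation}\label{eq:cent}
C(w)\cong\prod_{d,z}H_{d,z}\wr S_{k(d,z)},
\end{equation}
where $z$ runs over class representatives. In each factor, the component of $w$ is the diagonal element $(\hat z,\dots,\hat z)$.

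\section{Integrality for wreath products}\label{sec:wr}

Fix $m$. For $z\in G$, $\psi\in\Irr C(z)$ and $d\ge1$, let $S^{m,d}_\lambda(\psi,z)$ be the value of $s_\lambda$ under the specialization
\[
p_a\longmapsto
\begin{cases}
u_{m/a}(\psi,z)/d&\text{if $a\mid m$ and $\gcd(m/a,d)=1$},\\
0&\text{otherwise}.
\end{cases}
\]

\begin{proposition}\label{prop:formula}
Let $m'$ be the largest divisor of $m$ prime to $d$, and choose $s$ prime to $|G|$ with $sd\equiv1\pmod{m'}$. If $X\in\Irr(H_{d,z}\wr S_k)$ corresponds to $(\lambda_{\psi,\theta})$, then
\[
\bigl|u_m(X,(\hat z,\dots,\hat z))\bigr|^2
=\prod_{\psi,\theta}\sigma_s\Bigl(\bigl|S^{m,d}_{\lambda_{\psi,\theta}}(\psi,z)\bigr|^2\Bigr).
\]
\end{proposition}
\begin{proof}
An element is an $m$-th root of $(\hat z,\dots,\hat z)$ exactly when each of its cycles has length $a\mid m$ and product $c$ with $c^{m/a}=\hat z$. In \eqref{eq:mac}, replace $p_a(c)$ by $1$ under this condition and by $0$ otherwise. The left side becomes $u_m(X,(\hat z,\dots,\hat z))$. On the right, $p_a(\psi_\theta)$ becomes $u_{m/a}(\psi_\theta,\hat z)$ if $a\mid m$, and $0$ otherwise.

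Let $j\mid m$. The element $\hat z$ has no $j$-th root unless $\gcd(j,d)=1$, that is, unless $j\mid m'$. In that case its $j$-th roots are the elements $c\hat z^{(1-sd)/j}$ with $c\in C(z)$ and $c^j=z^s$. Hence
\[
u_j(\psi_\theta,\hat z)=\theta^{(1-sd)/j}\,\sigma_s u_j(\psi,z)/d.
\]
Choose $\vartheta$ with $\vartheta^{m/m'}=\theta^{(1-sd)/m'}$. For $j=m/a$, the power of $\theta$ above is $\vartheta^a$. Since $s_\lambda$ is homogeneous, $s_\lambda(\psi_\theta)$ specializes to $\vartheta^{|\lambda|}\sigma_sS^{m,d}_\lambda(\psi,z)$. Now take absolute values.
\end{proof}

\begin{theorem}\label{thm:criterion}
The group $G\wr S_N$ is FSZ$_m$ if and only if
\[
\bigl|S^{m,d}_\lambda(\psi,z)\bigr|^2\in\Q
\]
for all $z\in G$, all $\psi\in\Irr C(z)$, and all $d,\lambda$ with $d|\lambda|\le N$.
\end{theorem}
\begin{proof}
The numbers $u_m$ are multiplicative over direct products. Sufficiency therefore follows from \eqref{eq:cent}, Proposition~\ref{prop:formula} and Lemma~\ref{lem:fsz}.

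For necessity we may assume $z\ne1$, since every $u_j(\psi,1)$ is rational. Let $w$ have $|\lambda|$ cycles of length $d$ with product $z$, and be the identity in the remaining coordinates. Then
\[
C(w)\cong(H_{d,z}\wr S_{|\lambda|})\times(G\wr S_{N-d|\lambda|}).
\]
On the first factor take the character whose only nonempty partition is $\lambda$, placed at some $\psi_\theta$. On the second take the trivial character, which contributes a positive rational factor to $u_m$. Lemma~\ref{lem:fsz} and Proposition~\ref{prop:formula} give the assertion.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $p$ be a prime and $N\ge1$.
\begin{enumerate}
\item[(a)] For $N<p$, the group $G\wr S_N$ is FSZ$_p$ if and only if $G$ is.
\item[(b)] For $N\ge p$, it is FSZ$_p$ if and only if $G$ is FSZ$_p$ and
\[
\re\bigl(u_p(\psi,z)^p\,\overline{\psi(z)}\bigr)\in\Q
\quad\text{for all $z$ and $\psi$}.
\]
\end{enumerate}
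\end{corollary}
\begin{proof}
Write $u=u_p(\psi,z)$ and $v=u_1(\psi,z)=\psi(z)/|C(z)|$. Then $|v|$ is a nonzero rational number. The identities $S^{p,1}_{(1)}=u$ and $S^{p,1}_{(p)}=u^p/p!+v/p$ show that the conditions are necessary.

If $|\lambda|=i+jp$ with $0\le i<p$, then $S^{p,d}_\lambda=u^iv^jf(u^p/v)$ for a rational polynomial $f$ of degree at most $j$. This proves sufficiency in (a). In (b), the number $\beta=u^p/v$ has $\beta+\bar\beta\in\Q$ and $\beta\bar\beta\in\Q$, so $f(\beta)f(\bar\beta)\in\Q$.
\end{proof}

\section{An FSZ group with non-FSZ wreath products}\label{sec:ex}

Let $p=13$ and $D=\{0,1,3,9\}\subset\Z_p$. Every nonzero residue is a difference of two elements of $D$ in exactly one way. Hence, for $\zeta=e^{2\pi i/13}$,
\begin{equation}\label{eq:flat}
\Bigl|\sum_{j\in D}\zeta^{kj}\Bigr|^2=3\qquad(k\ne0\text{ in }\Z_p).
\end{equation}
We first realize $D$ in the $p$-th power map of a group.

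\begin{lemma}\label{lem:group}
There are a $p$-group $G$, a central element $z$ of order $p$ and a surjection $G\to\Z_p^2$ with the following property. If $x$ maps to $(a,b)$, then $x^p=z^a$ when $a\ne0$ and $b/a\in D$, and $x^p=1$ otherwise.
\end{lemma}
\begin{proof}
Write the elements of $W=\Z_p\wr\Z_p$ as $(f,t)$, where $f\colon\Z_p\to\Z_p$. The map $\tau(f,t)=(\sum_if(i),t)$ is a surjective homomorphism $W\to\Z_p^2$. The constant function $1$ gives a central element $\delta\in\ker\tau$ of order $p$. If $\tau(w)=(a,t)$, then $w^p=\delta^a$ for $t\ne0$ and $w^p=1$ for $t=0$.

Consider the group
\[
E=\{(c,b,(w_j))\in\Z_{p^2}\times\Z_p\times W^D\mid
\tau(w_j)=(\bar c,\,b-j\bar c)\text{ for }j\in D\},
\]
where $\bar c$ is the reduction of $c$ modulo $p$. It maps onto $\Z_p^2$ by $(a,b)=(\bar c,b)$. The elements $(pi,0,(\delta^{n_j}))$ form a central subgroup $E_0$ of $E$ contained in the kernel. Define $\kappa\colon E_0\to\Z_p$ by sending such an element to $|D|i-\sum_jn_j$.

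Put $G=E/\ker\kappa$, and let $z$ be the class on which $\kappa=1$. An element $x\in E$ above $(a,b)$ has $x^p\in E_0$, and
\[
\kappa(x^p)=a\cdot\#\{j\in D\mid b=ja\}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:example}
The group $G$ of Lemma~\ref{lem:group} is FSZ. However:
\begin{enumerate}
\item[(a)] $G\wr S_N$ is not FSZ$_{26}$ for any $N\ge2$.
\item[(b)] $G\wr\Z_{13}$ is not FSZ$_{13}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We check that $|u_m(\psi,w)|^2$ is rational for $w\ne1$. If $p\nmid m$, the unique $m$-th root of $w$ is a power of $w$, so $|u_m(\psi,w)|=\psi(1)/|C(w)|$. If $p\mid m$, there is no root unless $m=pm_0$ with $p\nmid m_0$ and $w=z^k$.

In that case $C(w)=G$, and the roots form the full preimage of $\{(a,aj)\mid j\in D\}$, where $a=k/m_0\ne0$. Thus $u_m(\psi,w)=0$ unless $\psi$ factors through $\Z_p^2$. If it does, $|u_m(\psi,w)|^2$ is $16/p^4$ or $3/p^4$ by \eqref{eq:flat}. Hence $G$ is FSZ.

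For the rest of the proof let $\psi$ be the character $(a,b)\mapsto\zeta^b$, and put
\[
\alpha=1+\zeta+\zeta^3+\zeta^9,\qquad
\beta=1+\zeta^2+\zeta^5+\zeta^6.
\]

(a) We have $u_{26}(\psi,z^2)=\alpha/p^2$ and $u_{13}(\psi,z^2)=\beta/p^2$. Therefore
\[
S^{26,1}_{(2)}(\psi,z^2)=\frac{\alpha^2+p^2\beta}{2p^4}.
\]
By \eqref{eq:flat} and Theorem~\ref{thm:criterion}, it is enough to show that $\re(\alpha^2\bar\beta)$ is irrational.

Let $\eta_+$ and $\eta_-$ be the sums of $\zeta^k$ over the nonzero squares and the nonsquares modulo $13$. The quadratic Gauss sum gives $\eta_\pm=(-1\pm\sqrt{13})/2$. Direct expansion gives $\alpha^2=\beta+2\eta_+$ and $\beta+\bar\beta=2+\eta_-$. Hence
\[
\re(\alpha^2\bar\beta)=3+\eta_+(2+\eta_-)=\sqrt{13}-1.
\]

(b) Let $X$ be the linear character $(x_1,\dots,x_p;t)\mapsto\prod_i\psi(x_i)$ of $G\wr\Z_p$. Its sum over the $p$-th roots of the central element $(z,\dots,z)$ is
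\[
(|G|\alpha/p^2)^p+(p-1)|G|^{p-1}.
\]
The first term comes from $t=0$. The second comes from the elements with $t\ne0$ and cycle product $z$.

If the squared absolute value of this sum were rational, then $\re\alpha^{13}$ would be rational. Since $|\alpha^{13}|^2$ is rational and $\Q(\zeta)$ has no imaginary quadratic subfield, this would force $\alpha^{13}\in\Q$. But $|\alpha^{13}|=3^{13/2}$. Lemma~\ref{lem:fsz} completes the proof.
\end{proof}

\section{Nonnegativity for symmetric groups}\label{sec:pos}

In this section fixed points count as cycles of length one.

\begin{theorem}\label{thm:pos}
There is an absolute constant $K$ with the following property. If no cycle length smaller than $K$ occurs more than once in $g\in S_n$, then $\nu_m(g,\chi)\ge0$ for every $m\ge1$ and every $\chi\in\Irr C(g)$.
\end{theorem}

We pass to a plethystic logarithm, as in the treatment of Scharf's theorem in \cite{ST}. Its terms are indexed by maps on surfaces. We then show that the maps whose terms are certainly positive far outnumber the terms that could be negative. Fix $m$ throughout.

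\subsection{The generating series}

Consider triples $(\Omega;g,z)$, where $g$ and $z$ are commuting permutations of a finite set. Take an indeterminate of degree $|\Omega|$ for each isomorphism class of transitive triples. For an arbitrary triple, let $[\Omega;g,z]$ be the product of the indeterminates of its orbits. The \emph{type} of this monomial is the cycle type of $g$. For a class function $f$ on $C(g)$, put
\[
\ch f=\frac1{|C(g)|}\sum_{z\in C(g)}f(z)[\Omega;g,z].
\]

For $\chi\in\Irr C(g)$, let $\langle-,\chi\rangle$ be the linear functional that sends $[\Omega;g,z]$ to $\chi(z)$ and vanishes on other types. Call a series \emph{virtual} if all these functionals take integer values on it, and \emph{effective} if the values are nonnegative integers. By \eqref{eq:ind}, the series
\[
Z=\sum_{n\ge0}\frac1{n!}\sum_{\substack{x,y\in S_n\\x^m=y^m}}
[\{1,\dots,n\};yx^{-1},x^m]
\]
satisfies $\langle Z,\chi\rangle=\nu_m(g,\chi)$. It is virtual because symmetric groups are FSZ.

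Let $\pi_k$ be the ring endomorphism that replaces $(\Omega;g,z)$ by $k$ copies of $(\Omega;g)$, permuted cyclically by a permutation whose $k$-th power is $z$ on each copy. Then $\pi_k\pi_l=\pi_{kl}$. For a series $f$ without constant term, put
\[
\Exp f=\exp\sum_{k\ge1}\frac{\pi_kf}{k}.
\]
Multiplication of series corresponds to induction of characters. If $f$ comes from a $C(g)$-module $V$, then $\Exp f$ is the sum of the series obtained by inducing the $C(g)\wr S_k$-modules $V^{\otimes k}$. So $\Exp$ preserves effective series. It turns sums into products, and hence preserves virtual series too. By induction on the degree, $f$ is virtual whenever $\Exp f$ is.

A \emph{dessin} $Y$ is a finite set of \emph{darts} with permutations $x,y$ that generate a transitive group and satisfy $x^m=y^m=1$. The cycles of $x$, $y$ and $g=yx^{-1}$ are its black vertices, white vertices and faces. The \emph{type} of $Y$ is the cycle type of $g$. We use the standard correspondence with bicoloured graphs on closed oriented surfaces, under which morphisms are coverings branched only over vertices and face centres \cite{LZ}. The group $\Aut Y$ acts freely on darts, so $|\Aut Y|\le|Y|$.

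For a vertex $v$, put $m_v=m/\deg v$. Let $o(Y)$ be the least common multiple of the $m_v$. For a prime $p$, call $v$ a \emph{$p$-vertex} if $p\mid m_v$. Since the black and white degrees have the same sum, the number of $p$-vertices is never one.

An automorphism $a$ is \emph{regular} if its order is prime to $o(Y/\langle a\rangle)$. A subgroup of prime order is \emph{singular} if its generators are not regular. The image $\bar v$ of $v$ in a quotient $Y/H$ has $m_{\bar v}=m_v|H_v|$, where $H_v$ is the stabilizer. This has three consequences.
\begin{enumerate}
\item A subgroup of order $p$ is singular if and only if it fixes a vertex or $p\mid o(Y)$.
\item An automorphism is regular if and only if the group it generates has no singular subgroup.
\item If $a$ is regular, then $\langle a\rangle$ acts freely on vertices and $o(Y/\langle a\rangle)=o(Y)$.
\end{enumerate}
Define
\[
\Phi_Y=\frac1{|\Aut Y|}\sum_{a\text{ regular}}[Y;g,a],
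\qquad
L=\sum_Y\sum_{k\mid o(Y)}\frac{\mu(k)}k\,\pi_k\Phi_Y,
\]
where $Y$ runs over isomorphism classes of dessins and $\mu$ is the M\"obius function.

\begin{proposition}\label{prop:log}
$Z=\Exp L$. In particular, $L$ is virtual.
\end{proposition}
\begin{proof}
The series $\log Z$ counts transitive pairs with $x^m=y^m=z$, each weighted by the reciprocal of its number of automorphisms. All cycles of $z$ have the same length $d$, and the quotient by $z$ is a dessin $Y_0$. We can write the pair on $Y_0\times\Z_d$ as
\[
x(\omega,i)=(x\omega,i+\xi(\omega)),\qquad
y(\omega,i)=(y\omega,i+\eta(\omega)),
\]
with $z$ translation by $1$. The equations say that the sum of $\xi$ at a black vertex $v$, and that of $\eta$ at a white vertex $v$, is the inverse of $m_v$ in $\Z_d$. This requires $\gcd(d,o(Y_0))=1$.

Under this condition we argue as in \cite[Section 2]{E}. The black and white sums of the rational numbers $1/m_v$ both equal $|Y_0|/m$. The graph is connected, so a spanning tree yields a single function $\xi_0$ on darts whose sum at every vertex $v$ is $m_v^{-1}$. Subtracting $\xi_0$ from both $\xi$ and $\eta$ leaves $g$ and $z$ unchanged. It gives a bijection onto the pairs $(\xi,\eta)$ with zero vertex sums, which are exactly those with $x^m=y^m=1$. For both sets of pairs, the weighted count is the sum of the monomials divided by $d^{|Y_0|}|\Aut Y_0|$.

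A pair of the second kind consists of $k$ copies of a dessin $Y$, permuted cyclically by $z$, where $z^k$ acts as some $a\in\Aut Y$. It has $k|C_{\Aut Y}(a)|$ automorphisms commuting with $z$. The condition on $d$ says that $a$ is regular and $\gcd(k,o(Y))=1$. Therefore
\[
\log Z=\sum_Y\sum_{\gcd(k,o(Y))=1}\frac{\pi_k\Phi_Y}k
=\sum_{l\ge1}\frac{\pi_lL}l.\qedhere
\]
\end{proof}

\subsection{Counting covers}

Put $\varepsilon=10^{-4}$, and choose $P$ such that $(p-1)!\ge p^{35}$ for every prime $p\ge P$. The constant $K$ will be taken sufficiently large in terms of $\varepsilon$ and $P$ alone.

Fix a type whose parts are all at least $K$, and let $N\ge K$ be their sum. Let $\mathcal D$ be the set of isomorphism classes of dessins of this type. Call a dessin \emph{rigid} if its only regular automorphism is the identity, and let $\mathcal R\subset\mathcal D$ be the set of rigid ones.

A \emph{base} is a triple $T=(Y,p,B)$ obtained as follows. Take $Y'\in\mathcal D$ and a singular subgroup $C\subset\Aut Y'$ of order $p$. Then $Y=Y'/C$, and $B$ is the set of faces of $Y$ over which $Y'$ is ramified. A dessin \emph{lies over} $T$ if it has a morphism of degree $p$ to $Y$ that is totally ramified over $B$ and unramified over the other faces. Such a dessin belongs to $\mathcal D$.

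Write $n=|Y|=N/p$. A dessin has at most $n$ morphisms to $Y$. It lies over at most $N$ isomorphism classes of bases, because distinct blocks of imprimitivity of prime size through a given dart meet only in that dart.

Let $\gamma$ be the genus of $Y$, $F$ its number of faces and $R$ its set of $p$-vertices. Put $r=|R|\ge2$ and $t=2\gamma+r$. Euler's formula gives
\begin{equation}\label{eq:euler}
t=2+n-V'-F,\qquad V'\le 2n/m_p,
\end{equation}
where $V'$ counts the vertices outside $R$ and $m_p$ is the $p$-part of $m$. Faces in $B$ have length at least $K/p$, and the others have length at least $K$. In particular, we may assume that
\begin{equation}\label{eq:faces}
F\le\varepsilon n/6\qquad\text{if }p<P.
\end{equation}

\begin{lemma}\label{lem:large}
If $p\ge P$ and $n\ge2$, at least $N^3(p^{t+|B|}+N)$ rigid dessins lie over $T$.
\end{lemma}
\begin{proof}
Put $e=t+|B|$. By \eqref{eq:euler}, $e\ge2+n(1-2/p-1/K)>2+n/2$. Thus $e\ge4$ and $N\le2pe\le p^e$.

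Choose $v\in R$ whose degree has the least $p$-adic valuation. Consider covers of degree $p$ whose monodromy is a $p$-cycle at each point of $(R\setminus\{v\})\cup B$ and trivial at all other vertices and faces. They are dessins lying over $T$. In each of them, exactly $p$ vertices have degree of least $p$-adic valuation, and these are $p$-vertices. A regular automorphism of prime order would act freely on them and have order different from $p$, which is impossible. So these covers are rigid.

The monodromy is given by $e-1$ generators subject to the surface relation. Reserve two boundary generators or, if there is only one, a pair of handle generators. Assign arbitrary $p$-cycles to the other $e-3$ generators. Every even permutation in $S_p$ is a product of two $p$-cycles, and a $p$-cycle is such a product in $2(p-1)!/(p+1)$ ways \cite{B}. Each such factorization also gives an expression as a commutator. Hence the relation can always be solved, and for $e=4$ it has at least $2(p-1)!/(p+1)$ solutions.

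Dividing by $p!$ for relabelling and by $n$ for morphisms to $Y$, we obtain at least
\[
\frac{((p-1)!)^{\max(e-4,1)}}{p^2n}
\ge\frac{p^{7e}}{p^2n}\ge p^{5e}\ge N^3(p^e+N)
\]
distinct dessins.
\end{proof}

For small primes we use cyclic covers. Let $Y'\to Y$ be a Galois morphism of dessins with group $C$ of order $p$. Call it \emph{special} if $Y'$ has a regular automorphism $b$ of prime order such that either $b$ does not normalize $C$, or the induced automorphism $\bar b$ of $Y$ fixes at most $r$ vertices outside $R$.

\begin{lemma}\label{lem:special}
\begin{enumerate}
\item[(a)] Up to isomorphism over $Y$, there are at most
\[
Q(T)=n+np^{3t/4+F/2+2}
\]
special covers.
\item[(b)] Suppose that $Y'$ has a regular automorphism of prime order $\ell$. The cover is special if $\ell\ne p$. It is also special if $C$ maximizes the number of $p$-vertices of the quotient among singular subgroups of order $p$.
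\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $b$ does not normalize $C$, then $\omega\mapsto(C\omega,Cb\omega)$ embeds $Y'$ in $Y\times Y$. This product has at most $n$ orbits, so at most $n$ covers arise in this way.

Otherwise $\bar b$ has prime order $\ell$, since $b\notin C$. Let $f$ be its number of fixed vertices outside $R$. The Lefschetz formula gives $f\le2\gamma+2$. Together with $f\le r$, this gives $f\le t/2+1$. Remove from the surface these $f$ vertices, the set $R$ and all face centres. Then $\langle\bar b\rangle$ acts freely, and the fundamental group of the quotient is free of rank
\[
\rho=1+(t+f+F-2)/\ell\le3t/4+F/2+1.
\]
The cover is determined by a lift of the given homomorphism onto $\Z_\ell$ to a semidirect product $\Z_p\rtimes\Z_\ell$. There are at most $n$ choices of $\bar b$, at most $p$ choices of the action, and at most $p^\rho$ lifts.

(b) We may assume that the automorphism $b$ normalizes $C$. Put $H=C\langle b\rangle$. If $\ell\ne p$, a vertex above a fixed vertex of $\bar b$ has a stabilizer in $H$ of order divisible by $\ell$. It is then fixed by a conjugate of $b$, which is impossible. So $f=0$.

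If $\ell=p$, then $H\cong\Z_p^2$. Each of the $f$ vertices has $p$ preimages, and each preimage is fixed by one of the $p$ subgroups of order $p$ other than $C$. Some such subgroup fixes at least $f$ vertices, so its quotient has at least $f$ $p$-vertices. Maximality gives $f\le r$.
\end{proof}

\begin{lemma}\label{lem:small}
If $p<P$ and $t\ge\varepsilon n$, at least $N^3(Q(T)+N)$ rigid dessins lie over $T$.
\end{lemma}
\begin{proof}
Fix $v\in R$. Consider $\Z_p$-valued monodromies that equal $1$ at the faces in $B$, are arbitrary on $R\setminus\{v\}$, and vanish at all other vertices and faces. There are $p^{t-2}$ of them, and each nonzero one gives a dessin lying over $T$. This dessin has a $p$-vertex above $v$, so it has no regular automorphism of order $p$. By Lemma~\ref{lem:special}(b), it is rigid unless the cover is special.

We obtain at least $\bigl((p^{t-2}-1)/p-Q(T)\bigr)/n$ rigid dessins. By \eqref{eq:faces}, $Q(T)\le n+np^{7t/8+2}$. Since $t\ge\varepsilon n$, $N\le Pn$ and $n\ge K/P$, the assertion holds once $K$ is large enough.
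\end{proof}

When $m\equiv2\pmod4$, long faces can also come from long chains of vertices of degree two. In this case call $Y'\in\mathcal D$ \emph{thin} if it has a vertex of degree at least three and its vertex degrees other than two add up to at most $7\varepsilon N$.

\begin{lemma}\label{lem:thin}
There are at most $|\mathcal R|/N^3$ thin dessins.
\end{lemma}
\begin{proof}
Let $Y'$ be thin, and let $q$ be the least odd prime dividing $m$. A degree of at least three has an odd prime factor, so $q$ exists and $q\le7\varepsilon N$. Let $k$ be the number of black vertices of degree $2q$. By Bertrand's postulate, we can choose $j$ with $7\le j\le k+14$ such that $k+j$ is prime. Then $qj\le N/20$.

Call two darts adjacent if they share a vertex. Call a dart \emph{remote} if every dart within distance four of it has both vertices of degree two. At most $35\varepsilon N$ darts are not remote. A greedy choice gives a set $M$ of at least $N/10$ remote darts at mutual distances at least five.

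Fix $\omega_0\in M$, and fix a $q$-cycle on $\omega_0$, $yx\omega_0$ and $q-2$ further elements of $M$. Choose an ordered list of $j-1$ more $q$-cycles in $M$, with all $j$ cycles disjoint. There are at least
\[
\bigl((N/20)^q/q\bigr)^{j-1}\ge(N^3/24000)^{j-1}\ge N^{2j-2}
\]
such lists. Let $\sigma$ be the product of the $j$ cycles, and let $Y''$ be given by $(x\sigma,y\sigma)$.

Each cycle of $\sigma$ merges $q$ black vertices of degree two into one of degree $2q$, and does the same with $q$ white vertices. The permutation $yx^{-1}$ is unchanged, so $Y''\in\mathcal D$. It has $k+j$ black vertices of degree $2q$. A regular automorphism of prime order would permute them freely, and hence transitively. But the black vertex created by the first cycle has $q-1$ darts ending at white vertices of degree two, whereas the other new black vertices have $q$. Thus $Y''$ is rigid.

Each of the $j$ cycles is a cycle of $(x\sigma)^2$. So $Y''$ and one dart from each cycle determine $Y'$ together with the list, up to an automorphism of $Y'$. For given $j$, each rigid dessin therefore arises at most $N^{j+1}$ times. The number of thin dessins with this $j$ is at most $N^{3-j}|\mathcal R|\le|\mathcal R|/N^4$, and there are at most $N$ values of $j$.
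\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

The component of $\Exp L$ of a given type involves only components of $L$ whose types are submultisets of it. These inherit the hypothesis of the theorem. By Proposition~\ref{prop:log}, it suffices to prove $\langle L,\chi\rangle\ge0$ for every type satisfying that hypothesis.

Suppose first that some part occurs exactly once. Then no term $\pi_k\Phi_Y$ with $k>1$ contributes. For each dessin $Y$ of this type, $\Aut Y$ preserves a face and is therefore cyclic. Its regular elements form a subgroup, so $\langle\Phi_Y,\chi\rangle\ge0$.

We may now assume that all parts are at least $K$. A rigid dessin contributes $\chi(1)/|\Aut Y|\ge\chi(1)/N$. A dessin without singular subgroups contributes a nonnegative number. We call the remaining terms of $L$ \emph{exceptional}. They are of two kinds:
\begin{enumerate}
\item[(i)] $\Phi_{Y'}$, where $Y'\in\mathcal D$ has a singular subgroup and is not rigid;
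\item[(ii)] $\frac{\mu(k)}k\pi_k\Phi_{Y_0}$, where $k>1$ is a squarefree divisor of $o(Y_0)$.
\end{enumerate}
Each contributes at least $-\chi(1)$. We show that, after discarding one group of terms with nonnegative sum, at most $|\mathcal R|/N$ of them remain.

\emph{Step 1.} We attach to each exceptional term a dessin $Y'\in\mathcal D$ and a singular subgroup $C\subset\Aut Y'$, and hence a base.

In case (i), let $p$ be the largest order of a singular subgroup. Among the singular subgroups of order $p$, choose $C$ so that $Y'/C$ has the most $p$-vertices. The cover is then special by Lemma~\ref{lem:special}(b).

In case (ii), for each prime $p\mid k$ choose a $\Z_p$-cover of $Y_0$ ramified at exactly two $p$-vertices. Let $Y'$ be their fibre product, a connected $\Z_k$-cover. Let $C$ be the subgroup of $\Z_k$ of largest prime order.

We modify this rule when $m\equiv2\pmod4$ and the type is $(N/2,N/2)$. Let $\Gamma$ be the dessin of this type with all vertex degrees two. Its automorphism group is dihedral, and the reflections fix vertices and exchange the two faces. Consider also the terms (ii) with $k=2$ and $Y_0$ a path with $N/2$ darts. There are at most two such paths, they are rigid, and the reciprocals of their numbers of automorphisms add up to one.

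If $\Gamma$ has no singular subgroup of odd order, its regular automorphisms are exactly the rotations. The sum of $\Phi_\Gamma$ and the path terms is then
\[
\frac1{|\Aut\Gamma|}\sum_{a\in\Aut\Gamma}\operatorname{sgn}(a)[\Gamma;g,a],
\]
where $\operatorname{sgn}$ is the linear character with value $-1$ on reflections. This sum pairs nonnegatively with $\chi$, so we discard these terms. Otherwise we attach the path terms to $\Gamma$ and a singular subgroup of odd order.

Every attached base has $n\ge2$. Indeed, $n=1$ in case (i) would give $\Aut Y'=C$, so that $Y'$ would be rigid, and the other cases are clear. At most $n+2\le N$ terms (ii) are attached to a given base because, apart from the path terms, $Y_0$ is a quotient of $Y$ by a cyclic group of automorphisms.

\emph{Step 2.} If $p\ge P$, the base $T$ receives at most $p^{t+|B|}+N$ terms, since it has at most $p^{t+|B|}$ cyclic covers. If $p<P$, it receives at most $Q(T)+N$ terms. By Lemmas~\ref{lem:large} and~\ref{lem:small}, when $p\ge P$ or $t\ge\varepsilon n$ there are at least $N^3$ rigid dessins over $T$ for each attached term. A dessin lies over at most $N$ bases. Hence these bases together receive at most $|\mathcal R|/N^2$ terms.

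\emph{Step 3.} Suppose that $p<P$ and $t<\varepsilon n$. If $m_p\ge3$, then \eqref{eq:euler} gives $t\ge n/3-F$, contrary to \eqref{eq:faces}. So $p=2$ and $m\equiv2\pmod4$.

In $Y$ we have $\sum_v(\deg v-2)=4\gamma-4+2F$, and all vertices of degree one lie in $R$. Since $d\le3(d-2)$ for $d\ge3$,
\[
\sum_{\deg v\ne2}\deg v\le r+3(4\gamma+2F+r)\le6t+6F\le7\varepsilon n.
\]
Vertices of degree two lie outside $R$ and are unramified. The corresponding sum for $Y'$ is therefore at most $7\varepsilon N$. Moreover, $Y'$ has a vertex of degree at least three. Indeed, paths are rigid, while $\Gamma$ and the path terms were either discarded or attached to an odd prime. Thus $Y'$ is thin.

At most $N$ of the terms now under consideration are attached to a given $Y'$: one of kind (i), and at most one of kind (ii) for each involution of $Y'$. By Lemma~\ref{lem:thin}, there are at most $|\mathcal R|/N^2$ such terms.

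Steps 2 and 3 together give
\[
\langle L,\chi\rangle\ge\chi(1)\,|\mathcal R|\Bigl(\frac1N-\frac2{N^2}\Bigr)\ge0.
\]
This proves the theorem. \qed

\begin{remark}
The constant $K$ is effective but large. Proposition~\ref{prop:log} holds for all types, so nonnegativity of $L$ in the remaining types would prove Courter's conjecture in full. Our counting does not reach those types, because a base with short faces can have very few covers.
\end{remark}

\end{document}
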